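\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\sgn}{\mathrm{sgn}\,}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\msq}{\tilde m}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf\Large The observed CKM phase from real soft terms in supersymmetry
with universal strength of Yukawa couplings}\\[8mm]
{\bf\large Abstract}
\end{center}
{\small
Supersymmetric models with universal strength of Yukawa couplings (USY) have
been regarded as models with a small CKM phase. We first prove, with no
assumption on the Yukawa phases, that exact USY mass matrices cannot fit the
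data: they would put the unitarity angle $\alpha\simeq92^\circ$ within
$29^\circ$ of $0^\circ$ or $180^\circ$. We then determine all trilinear terms
that give real flavour-diagonal $LR$ insertions without tuning of the Yukawa
phases. One real non-universality of this kind, acting through the gluino
threshold correction, is enough to reproduce exactly the six quark masses, the
three mixing angles and the measured CKM phase. No new fields or supersymmetric
phases are needed, and all Yukawa phases stay below $0.11$ rad. The leading
one-loop electric dipole moments vanish and the superpartners may be heavy. The
induced departure from equal moduli is about three per mille, within a factor
$1.5$ of a lower bound that we derive.}

\section{Introduction}

The standard model (SM) describes quark masses, mixing and CP violation through
Yukawa matrices whose structure it leaves unexplained. Supersymmetry (SUSY)
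sharpens the puzzle, because the Kobayashi--Maskawa phase is large while
electric dipole moments (EDMs) show no sign of phases in the soft terms.

The hypothesis of universal strength of Yukawa couplings (USY)~\cite{usy,usy2}
gives all couplings of a quark sector the same modulus. The observed hierarchies
then make all phases small. Teixeira, Branco, G\'omez and
Khalil~\cite{talk,bgkt} studied USY in the minimal supersymmetric standard model
(MSSM). Their CKM matrix is almost real. Loops of light superpartners, with
factorizable complex trilinear terms, account for $\varepsilon_K$,
$\varepsilon'/\varepsilon$ and $a_{J/\psi K_S}$ (see also Ref.~\cite{abk}).
Tree-level decays have since shown that the CKM phase itself is
large~\cite{bbnr,pdg}, which closes this route.

The known ways to obtain a large phase change the model. One can add vector-like
quarks, two or more in Ref.~\cite{hsy} and one in Ref.~\cite{bfhs}, or one can
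give up the equality of the moduli at tree level~\cite{ts,hung}. The evidence
that some change is necessary has come, as far as we know, from special
ans\"atze, expansions and scans. Indeed, a very recent numerical study of the
exact ansatz~\cite{fh} describes a set of phases meant to reproduce the measured
CKM matrix.

In this paper we settle the status of the exact ansatz and show that the MSSM
needs neither change. Section~2 contains an inequality, with explicit constants,
that excludes exact USY mass matrices, in particular for the inputs of
Ref.~\cite{fh}. In Section~3 we classify the trilinear terms that are safe for
EDMs. We then prove that the simplest of them, with real entries, generate the
full CKM phase from exactly universal couplings.

Two ingredients are well known. Finite SUSY thresholds can correct or even
generate quark mixing~\cite{brp,bdm,cs,cn}, and factorizable trilinear terms
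suppress EDMs~\cite{kv,bgkt}. What is new here is the inequality, the converse
of the factorization statement, and the exact solution.

\section{Universal strength and the size of the CKM phase}

Rows of mass matrices refer to left-handed quarks. A \emph{pure phase} matrix is
one whose entries all have modulus one, and USY means that $Y_u$ and $Y_d$ are
multiples of such matrices. To cover radiative corrections as well, we allow the
rows and columns to be rescaled:
\begin{equation}\label{moduli}
|(M_q)_{ij}|=\Omega_q\,z^q_i\,w^q_j\,,\qquad q=u,d\,.
\end{equation}
Here $\bv z^q$ and $\bv w^q$ are positive unit vectors. In exact USY they all
equal $\bv e=(1,1,1)/\sqrt3$. With $m_1\le m_2\le m_3$ the masses of sector $q$
and $V$ the CKM matrix, we define
\begin{equation}
\sigma=|\bv z^u-\bv z^d|\,,\qquad
\rho_q^2=\frac{m_1^2+m_2^2}{m_1^2+m_2^2+m_3^2}\,,\qquad
\theta^2=1-|V_{tb}|^2\,.
\end{equation}
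Let $\hat\alpha$ be the distance of
$\alpha=\arg(-V_{td}V_{tb}^*/V_{ud}V_{ub}^*)$ from the nearest multiple of
$\pi$. Numerical statements refer to the central values in
Table~\ref{tab}.

\begin{table}[ht]
\centering\small
\begin{tabular}{cccccc}\hline
$m_u$&$m_c$&$m_t$&$m_d$&$m_s$&$m_b$\\
$1.07$ MeV&$541$ MeV&$149.9$ GeV&$2.35$ MeV&$46.6$ MeV&$2.437$ GeV\\ \hline
$\theta_{12}$&$\theta_{23}$&$\theta_{13}$&$\delta$&$|V_{td}|$&$\alpha$\\
$0.22704$&$0.04275$&$0.00377$&$65.26^\circ$&$0.00874$&$92.3^\circ$\\ \hline
\end{tabular}
\caption{Running parameters at 1 TeV from Ref.~\cite{ahs}, as used in
Ref.~\cite{fh}. The $\theta_{ij}$ are in radians. The last two entries follow
from the others.}\label{tab}
\end{table}

\begin{theorem}\label{nogo}
Let $M_u,M_d$ obey Eq.~(\ref{moduli}), with all four vectors within distance
$0.02$ of $\bv e$. Assume $\theta\le0.05$, $V_{ub}V_{td}V_{ud}\neq0$ and, in
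each sector, $0<\rho_q\le0.03$ and $m_1\le m_2/10$. Then
\begin{equation}\label{bound}
\hat\alpha\le\arcsin\frac{X_u}{|V_{ub}|}+\arcsin\frac{X_d}{|V_{td}|}
+\arcsin\frac{X_0}{|V_{ud}|}\,,
\end{equation}
where $\arcsin x$ is read as $\pi/2$ for $x>1$, and
\begin{equation}
X_q=\sigma+0.44\,(\theta^2+\theta\rho_q+\rho_u^2+\rho_d^2)\,,\qquad
X_0=0.44\,(2\theta+\rho_u+\rho_d)\,.
\end{equation}
\end{theorem}

The idea is that there is a phase convention in which $V_{ub}$ and $V_{td}$ are
almost imaginary while $V_{ud}$ and $V_{tb}$ are almost real. Two lemmas make
this quantitative. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the
operator, Frobenius and trace norms.

\begin{lemma}\label{cubic}
If $\bv x,\bv x',\bv x''$ are real unit vectors whose components along $\bv e$
have modulus at most $0.023$, then $|\sum_ix_ix'_ix''_i|\le0.45$.
\end{lemma}

\begin{proof}
A unit vector orthogonal to $\bv e$ has components
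$\sqrt{2/3}\cos(\xi+2\pi k/3)$, $k=1,2,3$. For three such vectors the sum is
$\cos(\xi+\xi'+\xi'')/\sqrt6$. In general, remove the components along $\bv e$
one at a time. Each removal changes the sum by at most $0.023/\sqrt3$, and
$1/\sqrt6+0.023\sqrt3<0.45$.
\end{proof}

\begin{lemma}\label{real}
Let $M$ be one of the matrices of Theorem~\ref{nogo}. Rephase its rows and
columns so that the left and right singular vectors $\bv t,\bv t'$ of $m_3$ are
non-negative. Then $|\bv t-\bv e|\le0.023$ and $|\bv t-\bv z|\le0.44\rho^2$.
The left singular vector $\bv u$ of $m_1$ can be chosen with
$|\Im\bv u|\le0.44\rho$.
\end{lemma}

\begin{proof}
Set $\Omega=1$, so that $m_3^2=1-\rho^2$. Write
$L=M-m_3\bv t\bv t'^T=R+iN$ with $R,N$ real, and let $P,P'$ project orthogonally
to $\bv t,\bv t'$. Then $\|L\|_F=\rho$, $R=PRP'$ and $N=PNP'=\Im M$. The row
norms of $M$ give
\begin{equation}\label{rows}
z_i^2-t_i^2=\ell_i-\rho^2t_i^2\,,\qquad \ell_i=\sum_j(R_{ij}^2+N_{ij}^2)\,.
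\end{equation}
The right-hand side is $\rho^2$ times a difference of probability vectors, and
$0.557\le z_i\le0.598$. Hence $|\bv z-\bv t|\le\sqrt2\rho^2/0.557<0.003$. It
follows that $|\bv t-\bv e|\le0.023$ and $0.554\le t_i\le0.601$, and likewise
for $\bv t'$. Lemma~\ref{cubic} therefore applies to real vectors orthogonal to
$\bv t$ or $\bv t'$.

The vector in Eq.~(\ref{rows}) is orthogonal to $\bv e$. For a real unit
$\bv x\perp\bv e$, Lemma~\ref{cubic} applied to the columns of $R$ and $N$ gives
$|\sum x_i\ell_i|\le0.45\rho^2$. Also
$|\sum x_it_i^2|=|\sum x_i(t_i-e_i)(t_i+e_i)|\le0.028$. Since
$z_i+t_i\ge1.111$, we get $|\bv z-\bv t|\le0.478\rho^2/1.111\le0.44\rho^2$. The
same holds for $|\bv w-\bv t'|$.

Next we bound $R$. We have
$|L_{ij}|\le\rho\,[(1-t_i^2)(1-t_j'^2)]^{1/2}\le0.7\rho$, so $\Re M_{ij}>0$.
Define
\[
D_{ij}=|M_{ij}|-\Re M_{ij}=\frac{N_{ij}^2}{|M_{ij}|+\Re M_{ij}}\le0.0015\,.
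\]
The denominator lies in $[0.619,0.716]$, so its inverse is within $0.12$ of
$1.5$. For real unit vectors $\bv x\perp\bv t$ and $\bv x'\perp\bv t'$,
\[
\Big|\sum_{ij}x_iN_{ij}^2x'_j\Big|
\le\|P\diag(\bv x)P\|\,\|P'\diag(\bv x')P'\|\,\|N\|_F^2\le0.45^2\rho^2 .
\]
From $R=(P\bv z)(P'\bv w)^T-PDP'$ we obtain
\[
\|R\|\le0.44^2\rho^4+(1.5\times0.45^2+0.12\times0.7)\rho^2\le0.388\rho^2 .
\]

Finally choose the phase of $\bv u$ so that
$\bv u=\cos\eta\,\bv f_1+i\sin\eta\,\bv f_2$, with $\bv f_{1,2}$ real and
orthonormal and $0\le\eta\le\pi/4$. The imaginary part of
$LL^\dagger=m_2^2P-(m_2^2-m_1^2)\bv u\bv u^\dagger$ gives
\[
(m_2^2-m_1^2)\sin\eta\cos\eta
=\big|\tr[(\bv f_2\bv f_1^T-\bv f_1\bv f_2^T)NR^T]\big|\le\|R\|\,\|N\|_1 .
\]
Now $\|N\|_1\le\|L\|_1=m_1+m_2$ and $m_2-m_1\ge0.895\rho$. Thus
$\sin\eta\cos\eta\le0.434\rho$, which implies $\sin\eta\le0.44\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nogo}]
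Apply Lemma~\ref{real} to each sector, obtaining $\bv t,\bv u$ and
$\bv b,\bv d$. The two row rephasings differ by $K=\diag(e^{i\kappa_i})$, so
that $V_{ub}=\bv u^\dagger K\bv b$, and similarly for the other elements. Choose
the overall phase of $K$ to make $V_{tb}>0$. Then
\[
K\bv b=V_{tb}\,\bv t+\bv v'+i\bv v'',
\]
where $\bv v',\bv v''$ are real and orthogonal to $\bv t$, and
$|\bv v'|^2+|\bv v''|^2=\theta^2$. Their components are at most
$\theta(1-t_i^2)^{1/2}\le0.84\theta$ in modulus. Hence $\cos\kappa_i>0$,
$b_i\sin\kappa_i=v_i''$, and
\[
h_i\equiv b_i(1-\cos\kappa_i)=\frac{v_i''^2}{b_i(1+\cos\kappa_i)}\le0.004\,.
\]
The denominator lies in $[1.104,1.202]$, so its inverse is within $0.04$ of
$0.87$. With $P$ the projector orthogonal to $\bv t$, Lemma~\ref{cubic} gives
\[
|P\bv h|\le(0.87\times0.45+0.04\times0.84)\theta^2\le0.44\theta^2 .
\]
We have $\bv v'=P(\bv b-\bv t)-P\bv h$ and
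$|\bv b-\bv t|\le\sigma+0.44(\rho_u^2+\rho_d^2)$. Therefore
\[
|\Re V_{ub}|=|\Re\bv u\cdot\bv v'+\Im\bv u\cdot\bv v''|\le X_u\,.
\]
Exchanging the sectors gives $|\Re V_{td}|\le X_d$.

Replacing $\bv u,\bv d$ by their real parts changes $V_{ud}$ by at most
$0.44(\rho_u+\rho_d)$. The remaining imaginary part is
$\sum_i\Re u_i\,\Re d_i\,v_i''/b_i$. As $1/b_i$ is within $0.08$ of $1.74$, its
modulus is at most $(1.74\times0.45+0.08\times0.84)\theta\le0.88\theta$. So
$|\Im V_{ud}|\le X_0$. Equation~(\ref{bound}) now follows from
$\alpha=\pi+\arg V_{td}+\arg V_{ub}-\arg V_{ud}$.
\end{proof}

Table~\ref{tab} has $\theta\le0.043$, $\rho_u\le0.0037$ and $\rho_d\le0.0192$,
whence
\begin{equation}
X_u\le\sigma+1.06\times10^{-3},\qquad X_d\le\sigma+1.35\times10^{-3},\qquad
X_0\le0.048\,.
\end{equation}
For $\sigma=0$ this gives
$\hat\alpha\le16.4^\circ+8.9^\circ+2.9^\circ<29^\circ$, whereas the data give
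$\hat\alpha=87.7^\circ$. \emph{No pair of exact USY mass matrices reproduces
Table~\ref{tab}.} New physics in meson mixing cannot help, since the tree-level
values of $|V_{us}|$, $|V_{cb}|$, $|V_{ub}|$ and $\gamma$ already fix $\alpha$
to a few degrees~\cite{pdg}.

For $\sigma=2.2\times10^{-3}$ the right-hand side of Eq.~(\ref{bound}) is at
most $59.9^\circ+24.0^\circ+2.9^\circ$, which is still too small. Within the
hypotheses of the theorem, any fit therefore needs
\begin{equation}\label{lower}
\sigma>2.2\times10^{-3}\,.
\end{equation}

The proofs also bound the phases in any such fit. The rephased entries of $M_q$
have $|\sin\arg M_{ij}|\le0.7\rho_q/0.31$, and
$|\sin\kappa_i|\le0.84\theta/0.554$. For Table~\ref{tab} there is thus a weak
basis in which every phase of $M_u$ and $M_d$ is below $0.11$ rad.

\section{Supersymmetric USY models with real soft terms}

We consider the $R$-parity conserving MSSM with exact USY couplings. All
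parameters are specified at the superpartner scale $\msq\gg v$. The squarks have
a common soft mass $\msq$, the heavy Higgs bosons have masses of the same order,
and $\mu$, $B$ and the gaugino masses are real. The trilinear couplings are
$(\hat A_q)_{ij}=A^q_{ij}(Y_q)_{ij}$, with no sum.

We start with the EDMs. They constrain the imaginary parts of the diagonal
entries of $U_L^\dagger\hat AU_R$, where $U_L^\dagger YU_R$ is diagonal and
positive. Factorizable trilinear terms suppress these entries~\cite{kv}, and the
scans of Refs.~\cite{talk,bgkt} indicate that USY requires such a structure. The
exact statement is as follows.

\begin{proposition}\label{edm}
Fix a complex matrix $A$. The diagonal of $U_L^\dagger\hat AU_R$ is real for all
$Y$ in a non-empty open set of pure phase matrices with distinct non-zero
singular values if and only if
\begin{equation}\label{additive}
A_{ij}=\msq\,(a_i+a'_j)\qquad\text{with real }a_i,\,a'_j\,.
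\end{equation}
\end{proposition}

\begin{proof}
If Eq.~(\ref{additive}) holds, the $k$th diagonal entry is a real multiple of
$[U_L^\dagger\diag(a_i)U_L+U_R^\dagger\diag(a'_j)U_R]_{kk}$, which is real.

Conversely, a real diagonal makes $\tr(Y^{-1}\hat A)$ and
$\tr(\hat AY^\dagger YY^\dagger)$ real. For a permutation $\pi$ put
$Y_\pi=\prod_iY_{i\pi(i)}$ and $A_\pi=\sum_iA_{i\pi(i)}$. Since
$\det Y\,\tr(Y^{-1}\hat A)=\sum_\pi\sgn\pi\,A_\pi Y_\pi$, the first condition
reads
\[
\sum_{\pi,\pi'}\sgn\pi\;\sgn\pi'\,(A_\pi-A_{\pi'}^*)\,Y_\pi Y_{\pi'}^*=0\,.
\]
A trigonometric polynomial that vanishes on an open set has vanishing
coefficients. For $\pi\ne\pi'$ the monomial $Y_\pi Y_{\pi'}^*$ determines both
permutations, because they differ in at least two of the three places. So
$A_\pi=A_{\pi'}^*$ whenever $\pi\ne\pi'$, and all six $A_\pi$ are equal. Hence
$A_{ij}+A_{kl}=A_{il}+A_{kj}$, which is the additive form.

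In the second trace, for $i\ne k$ and $j\ne l$, the monomial
$Y_{ij}Y_{kl}Y_{il}^*Y_{kj}^*$ and its conjugate then have the same coefficient
$A_{ij}+A_{kl}$. This coefficient must be real. Any three entries in distinct
rows and columns thus have real pairwise sums, so every entry is real.
\end{proof}

The same trilinear terms correct the quark mass matrices. At leading order in
$v/\msq$ the gluino loop gives~\cite{hrs,brp,cn}
\begin{equation}\label{threshold}
M_q=v_q\Big[(1+\epsilon x_q)\,Y_q-\epsilon\,\frac{\hat A_q}{\msq}\Big],\qquad
\epsilon=\frac{2\alpha_s}{3\pi}\int_0^\infty
\frac{m_{\tilde g}\,\msq\;y\,dy}{(y+\msq^2)^2(y+m_{\tilde g}^2)}\,,
\end{equation}
where $x_u=\mu\cot\beta/\msq$ and $x_d=\mu\tan\beta/\msq$. For
$m_{\tilde g}=\msq$ one has $\epsilon=\alpha_s/3\pi$, so the correction does not
decouple. The CKM matrix of Refs.~\cite{talk,bgkt} is that of the uncorrected
couplings.

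To first order in $\epsilon$, Eqs.~(\ref{additive}) and (\ref{threshold}) give
moduli of the form (\ref{moduli}). The quantity $\sigma$ is then $|\epsilon|$
times the standard deviation of the three numbers $a^d_i-a^u_i$. By
Eq.~(\ref{lower}), this standard deviation must exceed about $0.3$ when
$m_{\tilde g}=\msq$ and $\alpha_s\simeq0.07$.

We now show that one real parameter of about this size suffices. Take $A^u$ real
and universal, and use the down-sector structure of Ref.~\cite{talk} with its
phases removed:
\begin{equation}\label{model}
A^d=\msq\begin{pmatrix}a&a&a\\a&a&a\\a+\delta A&a+\delta A&a+\delta A
\end{pmatrix},\qquad a,\ \delta A\ \text{real}.
\end{equation}
Equation~(\ref{threshold}) becomes, without further approximation,
\begin{equation}\label{form}
M_u=\lambda_u\Phi_u\,,\quad M_d=\lambda_d\,\diag(1,1,1+\zeta)\,\Phi_d\,,\quad
\zeta=\frac{-\epsilon\,\delta A}{1+\epsilon(x_d-a)}\,,
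\end{equation}
with pure phase matrices $\Phi_{u,d}$ and constants $\lambda_{u,d}$. We use the
standard parametrization of $V$, with $s_{ij}=\sin\theta_{ij}$.

\begin{theorem}\label{fit}
Let $\delta$ be arbitrary, and let the mixing angles and positive masses satisfy
\begin{gather}
0.21\le s_{12}\le0.24\,,\qquad0.03\le s_{23}\le0.05\,,\qquad
0<s_{13}\le0.005\,,\nonumber\\
10\,m_u\le m_c\le0.005\,m_t\,,\qquad m_c^2\le3\,m_um_t\,,\label{range}\\
10\,m_d\le m_s\le0.025\,m_b\,,\qquad m_s^2\le m_dm_b\,.\nonumber
\end{gather}
Then there are matrices of the form (\ref{form}) with exactly these six masses
and this CKM matrix. They can be chosen with
\begin{equation}\label{zeta}
\Big|\,\zeta-\frac{3}{\sqrt2}\,s_{13}\sin(\delta+\chi)+\frac34\,s_{23}^2\Big|
\le\rho_d^2+10^{-4}
\end{equation}
for some $|\chi|\le1/4$.
\end{theorem}

The proof needs a criterion for a Hermitian matrix to come from a pure phase
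matrix.

\begin{lemma}\label{realize}
Let $G$ be a real positive definite $3\times3$ matrix with $G_{ii}=3$,
$G_{12},G_{13}>1$ and $\sum_{ij}(G^{-1})_{ij}<1$. Then $G=\Phi\Phi^\dagger$ for
a pure phase matrix $\Phi$.
\end{lemma}

\begin{proof}
For $\xi\in[-\pi,\pi]^2$ let $\bv y=(1,e^{i\xi_1},e^{i\xi_2})^T$ and
$F(\xi)=\bv y^\dagger G^{-1}\bv y$. The function $F$ is even and $F(0)<1$. On
the boundary of the square, $y_k=-1$ for $k=2$ or $3$. The Cauchy--Schwarz
inequality then gives $4=|y_1-y_k|^2\le(6-2G_{1k})F$, so $F>1$. Thus $\{F<1\}$
is a bounded, open, symmetric neighbourhood of the origin, with $F=1$ on its
boundary.

By the Borsuk--Ulam theorem, every continuous odd real function has a zero on
the boundary of such a planar set. Apply this to $\Im(G'_{12}G'_{23}G'_{31})$,
where $G'=G-\bv y\bv y^\dagger$. At the zero, $F=1$ makes $G'$ positive
semidefinite of rank two. Its diagonal entries equal $2$. Since
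$G'_{12}G'_{23}G'_{31}$ is real, a rephasing makes $G'$ real, and so twice the
Gram matrix of three unit vectors in a real plane. That is,
$G'_{jk}=2e^{i(\tau_j-\tau_k)}\cos(\psi_j-\psi_k)$. The columns of $\Phi$ are
then $\bv y$, $(e^{i(\tau_j+\psi_j)})_j$ and $(e^{i(\tau_j-\psi_j)})_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fit}]
We use the orthonormal basis $\bv n=(1,1,0)/\sqrt2$, $\bv c=(1,-1,0)/\sqrt2$,
$\bv f=(0,0,1)$, and denote components in it by subscripts $n,c,f$.

\emph{(i) The up sector.} Choose units with $m_u^2+m_c^2+m_t^2=9$, and take a
two-phase ansatz in the spirit of Ref.~\cite{usy2}:
\[
\Phi_u=\begin{pmatrix}e^{i(q+p)}&e^{i(q-p)}&1\\
e^{i(q-p)}&e^{i(q+p)}&1\\1&1&1\end{pmatrix},\qquad
\begin{aligned}2\sin p&=m_c\,,\\ 2\,|e^{iq}\cos p-1|&=m_um_t\,.\end{aligned}
\]
With $0<p<\pi/2$, a solution $q$ exists because
$2(1-\cos p)\le m_c^2/3\le m_um_t\le2$. The vector $\bv c$ has singular value
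$m_c$. The block on $\bv n,\bv f$ has determinant $2(e^{iq}\cos p-1)$ and
squared Frobenius norm $9-m_c^2$, so its singular values are $m_u$ and $m_t$.
After a rephasing of the third row, their left singular vectors are
\[
\bv u=S\bv n-C\bv f\,,\qquad\bv t=C\bv n+S\bv f\,,\qquad
C,S>0\,,\quad C^2+S^2=1\,.
\]
From $(\Phi_u\Phi_u^\dagger)_{33}=3$ we find
$0\le3S^2-1=(m_c^2-m_u^2)/(m_t^2-m_u^2)\le2.5\times10^{-5}$.

\emph{(ii) A family with the required masses and mixing.} In the down sector use
units with $m_b=1$. For $j=d,s,b$ define
\[
\bv j=e^{i\varphi}V_{uj}\bv u+e^{i\varphi'}V_{cj}\bv c+V_{tj}\bv t\,,\qquad
H=\sum_jm_j^2\,\bv j\bv j^\dagger .
\]
Any $M_d$ with $M_dM_d^\dagger=H$ has the required masses and CKM matrix, for
all $\varphi,\varphi'$. The components are
\[
j_n=Se^{i\varphi}V_{uj}+CV_{tj}\,,\quad j_c=e^{i\varphi'}V_{cj}\,,\quad
j_f=SV_{tj}-Ce^{i\varphi}V_{uj}\,.
\]
The range (\ref{range}) implies $V_{tb}\ge0.9987$, $V_{ud}\ge0.97$,
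$|V_{td}|\le0.017$, $|V_{cd}|\ge0.209$ and $|\arg(-V_{cd})|\le0.002$.
Consequently
\begin{gather}
|b_n|\ge0.812\,,\qquad|d_n|\le0.6\,,\qquad0.572\le|b_f|\le0.582\,,\nonumber\\
|\arg b_n|\le0.004\,,\quad|\arg b_f|\le0.008\,,\quad
|\arg(-e^{-i\varphi}d_f)|\le0.013\,.\label{est}
\end{gather}
With $r=(m_s^2-m_d^2)/(1-m_d^2)\le0.025^2$, one has
\[
H_{11}-H_{22}=2(1-m_d^2)\,
\Re\big[e^{i\varphi'}(V_{cb}b_n^*+rV_{cs}s_n^*)\big].
\]
Since $|V_{cs}s_n|=|s_cs_n|\le1/2$, the second term is at most $0.013$ times the
first in modulus. We set
$\varphi'=\pi/2-\arg(V_{cb}b_n^*+rV_{cs}s_n^*)$. This is continuous in
$\varphi$, lies within $0.02$ of $\pi/2$, and gives $H_{11}=H_{22}$. It follows
that $\big||b_1|^2-|b_2|^2\big|\le r$. Together with the bounds on $b_3=b_f$,
this gives $|b_i|\ge0.57$ for $i=1,2,3$.

\emph{(iii) Making $H$ real up to rephasing.} Put $g_i=d_ib_i^*$, so that
$g_1+g_2+g_3=0$, and consider
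\[
W=(g_1-g_2)\,g_3^*=d_c\,b_n^*\,d_f^*\,b_f
\Big(1+\frac{d_nb_c^*}{d_cb_n^*}\Big).
\]
The fraction has modulus at most $0.6\times0.05/(0.209\times0.812)<0.177$, so
the last factor has a phase of modulus below $0.18$. Write
$\varphi=-\pi/2-\chi$. By Eq.~(\ref{est}), $W\ne0$ and
\[
\arg W=\pi+\chi+\omega(\chi)\,,\qquad
|\omega|\le0.18+0.02+0.013+0.008+0.004+0.002<\tfrac14\,,
\]
with $\omega$ continuous. Hence $\chi=-\omega(\chi)$ has a solution with
$|\chi|\le1/4$. There $W$ is real, so $g_1$ and $g_2$ are real multiples of
$g_3$. After the row rephasing that makes $\bv b$ positive, $\bv d$ is real up
to an overall phase. By orthogonality so is $\bv s$, and $H$ is real. We use
this rephasing in the next step and then undo it.

\emph{(iv) The down sector.} Let $Z=\diag(\sqrt{H_{ii}})$ and
$G=3Z^{-1}HZ^{-1}$. Write $\sqrt{H_{ii}}=b_i+v_i$. Then
$0\le v_i\le m_s^2(1-b_i^2)/2b_i\le0.6\,m_s^2$. Using $m_s^2\le m_d$,
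\[
3\sum_{ij}(G^{-1})_{ij}=(\bv b+\bv v)^TH^{-1}(\bv b+\bv v)
\le(1+|\bv v|)^2+\frac{|\bv v|^2}{m_d^2}\le1.01+1.08<3\,.
\]
Also $H_{ik}\ge0.57^2-m_s^2$ and $H_{ii}\le0.36$, so $G_{ik}>2$.
Lemma~\ref{realize} gives $G=\Phi_d\Phi_d^\dagger$. Since $H_{11}=H_{22}$, the
matrix $M_d=Z\Phi_d/\sqrt3$ has the form (\ref{form}), and undoing the row
rephasing preserves that form.

\emph{(v) The value of $\zeta$.} Let $x=3H_{33}/\tr H-1$, so that
$(1+\zeta)^2=(1+x)/(1-x/2)$. The difference $H_{33}/\tr H-|b_f|^2$ lies between
$-\rho_d^2|b_f|^2$ and $\rho_d^2(1-2|b_f|^2)$, so its modulus is at most
$0.35\rho_d^2$. Moreover
\[
3|b_f|^2=3S^2V_{tb}^2+3C^2s_{13}^2+6SC\,V_{tb}\,s_{13}\sin(\delta+\chi)
\]
differs from $1-s_{23}^2+2\sqrt2\,s_{13}\sin(\delta+\chi)$ by less than
$7\times10^{-5}$. Therefore $|x|<0.018$ and
$|\zeta-3x/4|\le0.1x^2<4\times10^{-5}$. Adding these errors gives
Eq.~(\ref{zeta}).
\end{proof}

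The values in Table~\ref{tab} satisfy Eq.~(\ref{range}). For them,
Eq.~(\ref{zeta}) gives
\begin{equation}
4.3\times10^{-3}<\zeta<7.0\times10^{-3},\qquad
\sigma\le\frac{\sqrt2}{3}\,\zeta<3.3\times10^{-3}.
\end{equation}
The solution is thus within a factor $1.5$ of the lower bound (\ref{lower}).
Keeping only the dominant term in $\omega$ gives
$\chi\simeq s_{23}/(\sqrt2\tan\theta_{12})\simeq0.13$ and
$\zeta\simeq6\times10^{-3}$. For $m_{\tilde g}=\msq=10$ TeV we have
$\alpha_s\simeq0.072$, and, neglecting the small running of the mixing angles,
\begin{equation}
\delta A\simeq-\frac{3\pi}{\alpha_s}\,\zeta\simeq-0.8\,.
\end{equation}
This is well inside the range of trilinear terms explored in Ref.~\cite{talk}.

The fit survives corrections that Eq.~(\ref{threshold}) omits. In this model no
soft term singles out a right-handed flavour basis, so such corrections depend
on the Yukawa matrices only through $Y_qY_q^\dagger$.

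\begin{corollary}\label{stable}
Let $\mathcal B$ be a closed box of values $o$ of the ten observables, centred
at $o_0$ and contained in the range (\ref{range}). Suppose further corrections
change $o$ to $o+E$, where $E$ is a continuous function of $Y_uY_u^\dagger$,
$Y_dY_d^\dagger$ and $\zeta$. Suppose also that each $|E_k|$ is at most the
corresponding half-width of $\mathcal B$, for the matrices obtained from
$o\in\mathcal B$ and $|\chi|\le1/4$. Then $o_0$ is still reproduced exactly.
\end{corollary}

\begin{proof}
The matrices $\Phi_u\Phi_u^\dagger$ and $3Z^{-1}HZ^{-1}$, the normalizations and
$\zeta$ are continuous functions of $(o,\chi)$. The map
$(o,\chi)\mapsto(o_0-E,-\omega)$ sends $\mathcal B\times[-\frac14,\frac14]$
continuously into itself. By Brouwer's theorem it has a fixed point, and steps
(iii) and (iv) apply there.
\end{proof}

A box with half-widths of $6\%$ around Table~\ref{tab} fits inside the range
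(\ref{range}). Flavour-blind corrections can be absorbed in $\lambda_{u,d}$, and
the bino loop only changes the coefficient of $\delta A$. The remaining Yukawa
loops are of relative order $y_t^2\tan\beta/32\pi^2$, about one per cent for
$\tan\beta=5$.

We can now return to the EDMs, in the corrected mass basis. At leading order in
$v/\msq$, each one-loop superpartner dipole diagram with a gaugino vertex has
the flavour structure $c_1Y_q+c_2\hat A_q$ with real $c_{1,2}$. By
Eqs.~(\ref{model}) and (\ref{form}) this equals $\Delta M_q$, where $\Delta$ is
a real diagonal matrix. If $U_L$ now diagonalizes $M_qM_q^\dagger$, the diagonal
entries in the mass basis are $m_k(U_L^\dagger\Delta U_L)_{kk}$, which are real.
These contributions to the quark electric and chromoelectric dipole moments
therefore vanish exactly, to all orders in $\zeta$. The correction
(\ref{form}) also leaves $\arg\det(M_uM_d)$ unchanged.

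For the other contributions we give only an estimate. The pure higgsino loop
involves $Y_uY_u^\dagger Y_d$ and has an effective phase of order
$y_t^2\zeta|V_{td}|\lesssim10^{-4}$. For $\msq=10$ TeV and $\tan\beta=5$ this
gives a down-quark EDM of at most about
$10^{-4}\,e\,m_d\tan\beta/(16\pi^2\msq^2)\sim10^{-30}\,e\,$cm. The neutron limit
is $1.8\times10^{-26}\,e\,$cm~\cite{nedm}.

Finally we consider the $K$ and $B$ systems. Below $\msq$ the theory is the SM
with the measured CKM matrix. Hence $\varepsilon_K$, $\varepsilon'/\varepsilon$,
$a_{J/\psi K_S}$ and $\gamma$ take their SM values, up to terms that decouple as
$1/\msq^2$. The soft masses give no $LL$ or $RR$ insertions. Up to corrections
of relative order $\epsilon$, the flavour-changing $LR$ insertions are
\begin{equation}
|(\delta^d_{ij})_{LR}|=|\delta A|\,|(U_L)_{3i}(U_L)_{3j}|\,\frac{m_j}{\msq}
\le\frac{|\delta A|\,m_j}{2\msq}\,,\qquad i\ne j\,.
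\end{equation}
For $\msq=10$ TeV this is about $2\times10^{-6}$ or less in the 12 sector, and
$10^{-4}$ or less in the 13 and 23 sectors. The main limits are
$|\Im(\delta^d_{12})_{LR}|\lesssim2\times10^{-5}$ at $500$ GeV~\cite{ggms} and
$|(\delta^d_{23})_{LR}|\lesssim10^{-3}$ at $350$ GeV (see Ref.~\cite{cn}). They
relax roughly in proportion to $\msq$, so at $10$ TeV they are satisfied by
about two orders of magnitude.

\section{Discussion and Conclusions}

We have shown that the weak CP violation of USY mass matrices is not a property
of particular choices of phases. Equation~(\ref{bound}) holds for all of them,
and the measured unitarity triangle violates it by almost $60^\circ$.

The obstruction is nevertheless removed by a relative rescaling of rows at the
level of three per mille. In the MSSM a gluino loop supplies a rescaling of this
size, from just those trilinear terms that are safe for EDMs. With the fields,
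Yukawa ansatz and trilinear structure of Refs.~\cite{talk,bgkt}, and with no
SUSY phases, all ten quark observables are then reproduced. Small phases in the
Lagrangian are thus compatible with $\delta\simeq65^\circ$, without light
superpartners or vector-like quarks.

The model accommodates $\delta$ and does not predict it; for the solution
constructed here, Eq.~(\ref{zeta}) relates it to $\delta A$. The theorems are
exact statements about mass matrices. Their application to the MSSM uses
one-loop matching, and the sizes quoted for residual effects are estimates. We
imposed USY and the soft terms at the superpartner scale. Boundary conditions at
the unification scale would also induce $LL$ insertions, which we have not
analysed. We have not addressed the strong CP problem.

{\small
\begin{thebibliography}{99}
\bibitem{usy} G.~C.~Branco, J.~I.~Silva-Marcos and M.~N.~Rebelo,
Phys.\ Lett.\ B {\bf237} (1990) 446.
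\bibitem{usy2} G.~C.~Branco and J.~I.~Silva-Marcos, Phys.\ Lett.\ B {\bf359}
(1995) 166; G.~C.~Branco, D.~Emmanuel-Costa and J.~I.~Silva-Marcos,
Phys.\ Rev.\ D {\bf56} (1997) 107.
\bibitem{talk} A.~M.~Teixeira, G.~C.~Branco, M.~E.~G\'omez and S.~Khalil,
{\tt hep-ph/0210443}.
\bibitem{bgkt} G.~C.~Branco, M.~E.~G\'omez, S.~Khalil and A.~M.~Teixeira,
{\tt hep-ph/0204136}.
\bibitem{abk} S.~Abel, G.~C.~Branco and S.~Khalil, {\tt hep-ph/0211333}.
\bibitem{bbnr} F.~J.~Botella, G.~C.~Branco, M.~Nebot and M.~N.~Rebelo,
Nucl.\ Phys.\ B {\bf725} (2005) 155.
\bibitem{pdg} S.~Navas {\it et al.} (Particle Data Group),
Phys.\ Rev.\ D {\bf110} (2024) 030001.
\bibitem{hsy} K.~Higuchi, M.~Senami and K.~Yamamoto, {\tt hep-ph/0603219}.
\bibitem{bfhs} G.~C.~Branco, H.~R.~C.~Ferreira, A.~G.~Hessler and
J.~I.~Silva-Marcos, {\tt arXiv:1101.5808}.
\bibitem{ts} T.~Teshima and T.~Sakai, {\tt hep-ph/9608447}.
\bibitem{hung} P.~Q.~Hung and M.~Seco, {\tt hep-ph/0111013};
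P.~Q.~Hung, M.~Seco and A.~Soddu, {\tt hep-ph/0311198}.
\bibitem{fh} S.~Fraser and M.~Hyman, {\tt arXiv:2612.22874}.
\bibitem{brp} T.~Bla\v zek, S.~Raby and S.~Pokorski, {\tt hep-ph/9504364}.
\bibitem{bdm} K.~S.~Babu, B.~Dutta and R.~N.~Mohapatra,
Phys.\ Rev.\ D {\bf60} (1999) 095004.
\bibitem{cs} A.~\c Cak\i r and L.~Solmaz, {\tt hep-ph/0608093}.
\bibitem{cn} A.~Crivellin and U.~Nierste, {\tt arXiv:0810.1613}.
\bibitem{kv} S.~Khalil, T.~Kobayashi and O.~Vives, Nucl.\ Phys.\ B {\bf580}
(2000) 275; T.~Kobayashi and O.~Vives, Phys.\ Lett.\ B {\bf506} (2001) 323.
\bibitem{ahs} S.~Antusch, K.~Hinze and S.~Saad, {\tt arXiv:2510.01312}.
\bibitem{hrs} L.~J.~Hall, R.~Rattazzi and U.~Sarid, Phys.\ Rev.\ D {\bf50}
(1994) 7048; R.~Hempfling, Phys.\ Rev.\ D {\bf49} (1994) 6168.
\bibitem{nedm} C.~Abel {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf124} (2020) 081803.
\bibitem{ggms} F.~Gabbiani, E.~Gabrielli, A.~Masiero and L.~Silvestrini,
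Nucl.\ Phys.\ B {\bf477} (1996) 321.
\end{thebibliography}}
\end{document}
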